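\documentclass[11pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rp}{\mathbb R_+}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\title{Realising laws as distance distributions in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

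\begin{document}
\maketitle

\begin{abstract}
{\noindent\small Th\"ale and Tuchel proved that every atomless law on $[0,\infty)$ with the origin in its support is the law of the distance between two i.i.d.\ points of some complete separable metric space. Following Aldous, they asked when this space can be a Hilbert space. We show that it always can if the law is absolutely continuous, that it cannot in general, and we find exactly how much continuity is needed. All such laws whose distribution function has modulus of continuity $O(h)$ are realised in $\ell^2$ if and only if $\sum_n h(2^{-2^n})<\infty$. If the series diverges, one of them is not realised in any metric space of negative type. The obstruction is purely isometric: every atomless law with the origin in its support is realised in $\ell^2$ after an arbitrarily small change of the norm.}
\end{abstract}

\section{Introduction and main results}

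A \emph{realisation} of a Borel probability measure $\Theta$ on $\Rp=[0,\infty)$ is a complete separable metric space $(S,d)$ with a Borel probability measure $\mu$ such that $d(X,Y)$ has law $\Theta$ for independent $X,Y\sim\mu$. We call $\Theta$ \emph{Hilbertian} if it has a realisation on the real Hilbert space $\ell^2$. Aldous \cite{Aldous} asked which laws are Hilbertian.

Later work dealt with general metric spaces. Aldous, Blanc, and Curien \cite{ABC} observed that separability forces $0\in\supp\Theta$. They realised all finitely supported laws with this property and conjectured that the same is possible for laws with a density. Gross \cite{Gross} realised the discrete laws with this property, as well as the densities on $[0,1]$ that are bounded away from zero and infinity. Th\"ale and Tuchel \cite[Theorem~1.1]{TT} then proved the conjecture, and more: every atomless law with $0\in\supp\Theta$ has a realisation.

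The finite spaces of \cite{ABC} are ultrametric on the support of their measure, and separable ultrametric spaces embed isometrically into $\ell^2$ \cite{TV}. An atomless law, however, has no ultrametric realisation. The spaces of \cite[Corollary~6.1]{TT} embed into $\ell^2$ with distortion close to one, but such an embedding changes the distance law. Which atomless laws are Hilbertian is left open in \cite[Section~6, question~(iii)]{TT}.

The answer turns out to depend on how continuous the distribution function is. For a finite Borel measure $\nu$ on $\Rp$ put
\[
Q_\nu(r)=\sup_{t\ge0}\nu([t,t+r]),\qquad r\ge0 .
\]
A \emph{modulus} is a continuous, nondecreasing, concave function $h:\Rp\to\Rp$ that vanishes exactly at $0$. Let $\mathcal C_h$ be the class of laws $\Theta$ with $0\in\supp\Theta$ and $Q_\Theta\le Ch$ for some $C<\infty$. The union of these classes is precisely the set of laws realised in \cite{TT}. Recall that $(S,d)$ has \emph{negative type} if $(S,\sqrt d)$ embeds isometrically into a Hilbert space. Examples are $\ell^2$ and $L^p$ for $1\le p\le2$ \cite{Schoenberg}, and hence also weighted trees.

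\begin{theorem}\label{thm:main}
For every modulus $h$ the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\sum_{n\ge1}h\bigl(2^{-2^n}\bigr)<\infty$.
\item Every law in $\mathcal C_h$ is Hilbertian.
\item Every law in $\mathcal C_h$ has a realisation of negative type.
\end{enumerate}
\end{theorem}

For instance, if $h(r)=(\log\log(1/r))^{-\alpha}$ for small $r$, these statements hold for $\alpha>1$ and fail for $0<\alpha\le1$. In the positive direction, regularity is needed only for a part of the law near the origin. The rest is arbitrary and may have atoms and unbounded support.

\begin{theorem}\label{thm:hilbert}
Let $\Theta$ be a Borel probability measure on $\Rp$. If some measure $\zeta\le\Theta$ satisfies $0\in\supp\zeta$ and $\sum_{n\ge1}Q_\zeta(2^{-2^n})<\infty$, then $\Theta$ is Hilbertian.
\end{theorem}

In particular, the conjecture of Aldous, Blanc, and Curien holds in the setting of Aldous's original question.

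\begin{corollary}\label{cor:ac}
If the absolutely continuous part of $\Theta$ has the origin in its support, then $\Theta$ is Hilbertian. An absolutely continuous law is therefore Hilbertian if and only if its support contains the origin.
\end{corollary}

By Theorem~\ref{thm:main}, the theorem of Th\"ale and Tuchel is false for $\ell^2$. Our last result strengthens their theorem, with no extra hypothesis, by showing that it is true for Banach spaces arbitrarily close to $\ell^2$.

\begin{theorem}\label{thm:renorm}
Let $L>1$, and let $\Theta$ be a law with $\Theta((0,r])>0$ for all $r>0$, for example an atomless law with $0\in\supp\Theta$. There is a norm $\|\cdot\|_*$ on $\ell^2$ with $L^{-1}\|z\|\le\|z\|_*\le\|z\|$ for all $z$ such that $\Theta$ has a realisation on $(\ell^2,\|\cdot\|_*)$.
\end{theorem}

We outline the proofs. The starting point is the nonseparable model of \cite[Section~1.2, Example~(6)]{Gross}, in which distinct numbers $x,y$ have distance $\max\{x,y\}$. From \cite{TT} we take three ideas: points are replaced by ordered components; distances inside a component are defined by nested partitions and transport maps; and the resulting internal distance laws are subtracted from the target near the origin. We make all transport maps monotone, so that squared distances are built from Brownian covariance kernels. The construction is then Hilbertian as soon as the branching of the partitions is small compared with the inverse oscillation of these maps. This permits doubly exponential growth of the number of cells, which is the source of the sequence $2^{-2^n}$.

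For the converse we consider a Cantor measure near the origin together with a uniform law further out. We follow the largest mass of a ball as its radius decreases. The uniform part forces the radius to move past a further piece of the Cantor set whenever this mass is raised to a fixed power. If the series diverges, the Cantor set is used up. To cross its gaps at polynomial cost we use a theorem of Jin, Milojevi\'c, Tomon, and Zhang \cite{JMTZ} on cliques and least eigenvalues of graphs.

Section~\ref{sec:aux} fixes notation and records the tools. Sections~\ref{sec:local} and~\ref{sec:global} construct a kernel with a prescribed law, and Section~\ref{sec:embed} turns it into the realisations of Theorems~\ref{thm:hilbert} and~\ref{thm:renorm}. Sections~\ref{sec:balls} and~\ref{sec:counter} complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:geometry} contains further consequences and open questions.

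\section{Notation and auxiliary results}\label{sec:aux}

\subsection{Notation}

We put $\varrho(x)=2^{-2^x}$ for real $x$. The length of an interval $A$ is $|A|$. A \emph{cell} is a nonempty bounded interval $(a,b]$, and a \emph{profile} is a nondecreasing left-continuous real function on a cell. For a profile $\psi$, each set $\{\psi\le c\}$ is empty or an initial subcell. We write $\osc_A\psi=\sup_A\psi-\inf_A\psi$, and $\psi_\#\pi$ for the image of a measure $\pi$.

A symmetric kernel $K$ is \emph{positive semidefinite} if $\iint K\,d\sigma\,d\sigma\ge0$ for every finitely supported signed measure $\sigma$. Equivalently, $K(x,y)=\langle Tx,Ty\rangle$ for a map $T$ into a Hilbert space. If a function $\psi$ is bounded above by $\alpha$, then
\begin{equation}\label{eq:brownian}
\alpha-\max\{\psi(x),\psi(y)\}=\int_{-\infty}^{\alpha}\one_{\{\psi(x)\le c\}}\one_{\{\psi(y)\le c\}}\,dc
\end{equation}
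is positive semidefinite. In the same way, so is $\min\{\psi(x),\psi(y)\}$ when $\psi\ge0$.

\subsection{Partitions and monotone transport}

\begin{lemma}\label{lem:division}
Let $0<\kappa\le1$. Every partition of a cell $A$ into at most $1/\kappa$ cells has a refinement $\cP$ into at most $2/\kappa$ cells with $\sum_{C\in\cP}|C|^2=\kappa|A|^2$.
\end{lemma}

\begin{proof}
Assume $A=(0,1]$ and put $k=\lceil1/\kappa\rceil$. For $s\in[0,1]$ add the cut points $sj/k$, $1\le j<k$. This gives at most $2/\kappa$ cells, and the sum of their squared lengths is continuous in $s$. It is at least $\kappa$ for $s=0$, by the Cauchy--Schwarz inequality, and at most $1/k\le\kappa$ for $s=1$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\pi$ be an atomless probability measure on a cell $A$, and let $\eta$ be a probability measure on a compact interval $I$. There is a profile $\psi:A\to I$ with $\psi_\#\pi=\eta$.
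\end{lemma}

\begin{proof}
The distribution function of $\pi$ is continuous and maps $\pi$ to the uniform law on $[0,1]$. Compose it with the left-continuous quantile function $u\mapsto\min\{t\in I:\eta((-\infty,t])\ge u\}$.
\end{proof}

\subsection{Cliques and the least eigenvalue}

The following result is the case $\gamma=1/16$ of \cite[Theorem~1.2]{JMTZ}. It is used only in the second assertion of Lemma~\ref{lem:gap}.

\begin{theorem}[Jin, Milojevi\'c, Tomon, and Zhang]\label{thm:clique}
For all sufficiently large $d$, every graph of average degree $d$ whose least adjacency eigenvalue is at least $-d^{1/16}$ contains a clique with at least $d^{3/4}$ vertices.
\end{theorem}

\section{The local construction}\label{sec:local}

In Sections~\ref{sec:local}--\ref{sec:embed}, $\theta$ is the image of $\Theta$ under $t\mapsto t^2$, that is, the desired law of the squared distance.

A \emph{scale system} for $\theta$ consists of an integer $m_0\ge1$ and, for $m\ge m_0$, intervals $I_m=[a_m,b_m]\subset(0,\infty)$ and numbers $\omega_m>0$ and $\kappa_m\in(0,1/2]$. We require that $b_{m+1}<a_m$, that $b_m\to0$ and $\omega_m\to0$, and that for some constant $C$ and all $m>m_0$,
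\begin{equation}\label{eq:scales}
|I_m|\le\omega_m,\qquad
1+\frac{m\,\omega_{m-1}}{\omega_m}\le\frac1{\kappa_m},\qquad
\prod_{m_0<j<m}\kappa_j\le C\,\theta(I_m).
\end{equation}
Fix such a system. Put $\eta_m=\theta|_{I_m}/\theta(I_m)$ for $m>m_0$, and
\[
\nu_n=\sum_{m>n}(1-\kappa_m)\Bigl(\prod_{n<j<m}\kappa_j\Bigr)\eta_m,\qquad n\ge m_0 .
\]
Each $\nu_n$ is a probability measure on $(0,\infty)$, and the last condition in \eqref{eq:scales} gives $\nu_n\le C_n\theta$ for a constant $C_n$.

The next lemma is a monotone version of the construction in \cite[Lemma~3.1]{TT}. It bounds the branching, and the law it produces does not depend on the initial profile.

\begin{lemma}\label{lem:local}
Let $n\ge m_0$, let $B$ be a cell, and let $\psi_n:B\to[b_n,\infty)$ be a profile with $\osc_B\psi_n\le\omega_n$. There are successively finer partitions $\cP_n=\{B\},\cP_{n+1},\dots$ of $B$ into cells, with mesh tending to zero, and functions $\psi_m:B\to I_m$, $m>n$, with the following properties.
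\begin{enumerate}
\item For $m>n$, each $A\in\cP_{m-1}$ contains at least two and at most $2/\kappa_m$ cells of $\cP_m$, called its children, and $\psi_m|_A$ is a profile.
\item If $n\le j\le m$ and $A\in\cP_m$, then $\osc_A\psi_j\le\omega_m$.
\item Put $D(x,x)=0$. For $x\ne y$ put $D(x,y)=\max\{\psi_m(x),\psi_m(y)\}$, where $\cP_m$ is the first partition separating $x$ and $y$. If $U,V$ are independent and uniform on $B$, then $D(U,V)\sim\nu_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cP_{m-1}$ and $\psi_n,\dots,\psi_{m-1}$ are given, and let $A\in\cP_{m-1}$. Each of these functions is a profile on $A$ with oscillation at most $\omega_{m-1}$. Cut $A$ at the right endpoints of the sets
\[
\{x\in A:\psi_j(x)\le\inf\nolimits_A\psi_j+i\omega_m\},\qquad n\le j<m,\quad 1\le i\le\omega_{m-1}/\omega_m .
\]
On each resulting cell, all these functions have oscillation at most $\omega_m$. By \eqref{eq:scales} there are at most $1/\kappa_m$ such cells. Lemma~\ref{lem:division} refines them to at most $2/\kappa_m$ children whose squared lengths add up to $\kappa_m|A|^2$. As $\kappa_m\le1/2$, there are at least two children, and the mesh tends to zero.

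Let $\pi_A$ be the law of $\max\{U,V\}$ given that $U$ and $V$ lie in different children of $A$. It is atomless, so Lemma~\ref{lem:transport} gives a profile $\psi_m:A\to I_m$ mapping $\pi_A$ to $\eta_m$. Its oscillation is at most $|I_m|\le\omega_m$. This proves (i) and (ii).

The points $U,V$ share a cell of $\cP_m$ with probability $\prod_{n<j\le m}\kappa_j$. Given that they are first separated by $\cP_m$, the variable $D(U,V)=\psi_m(\max\{U,V\})$ has law $\eta_m$. This proves (iii).
\end{proof}

\section{Assembling the components}\label{sec:global}

Since the laws $\nu_n$ are known in advance, all internal distances can be subtracted from $\theta$ in one step. Bounded and unbounded laws can thus be treated together.

\begin{proposition}\label{prop:global}
Suppose that $\theta$ has a scale system. There are an interval $\Omega$ with $(0,1)\subseteq\Omega\subseteq(0,1]$, a nondecreasing function $\phi:\Omega\to\Rp$, a partition of $\{\phi>0\}$ into countably many cells, called components, and a Borel kernel $D$ on $\Omega$ such that the following hold.
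\begin{enumerate}
\item On each component $B$, the kernel $D$ is that of Lemma~\ref{lem:local} for some $n$ and $\psi_n=\phi|_B$.
\item If no component contains both $x$ and $y$, then $D(x,y)=\max\{\phi(x),\phi(y)\}$.
\item If $U,V$ are independent and uniform on $\Omega$, then $D(U,V)\sim\theta$.
\item If $\theta$ has bounded support, then for each $\eps>0$ only finitely many components meet $\{\phi>\eps\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Divide $(b_{m_0},\infty)$ into cells of length $\omega_{m_0}$. For $n>m_0$, divide $(b_n,b_{n-1}]$ into finitely many cells of length at most $\omega_n$. List the cells of positive $\theta$-measure in increasing order as $J_k$, where $k$ runs through the negative integers if $\theta$ has bounded support and through $\mathbb Z$ otherwise. For each $k$ there is $n_k\ge m_0$ with $\overline{J_k}\subset[b_{n_k},\infty)$ and $|J_k|\le\omega_{n_k}$.

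Choose numbers $0<\beta_k\le\theta(J_k)^2/16$ with $\sum_k\beta_kC_{n_k}\le1/2$. Then $\tau=\sum_k\beta_k\nu_{n_k}\le\theta/2$. Put $\theta'=\theta-\tau$ and
\[
c_k=\theta'(J_k)\ge\tfrac12\theta(J_k),\qquad
P_k=\Bigl(\theta(\{0\})+\sum_{j\le k}(c_j+\beta_j)\Bigr)^{1/2},\qquad
G_k=(P_{k-1},P_k].
\]
We have $\sup_kP_k=1$. Let $\Omega=\bigcup_k(0,P_k]$. The set $\Omega_0=\Omega\setminus\bigcup_kG_k$ is a possibly empty initial interval of length $\theta(\{0\})^{1/2}$, and we put $\phi=0$ on it.

Since
\[
|G_k|=\frac{c_k+\beta_k}{P_k+P_{k-1}}\ge\frac{\theta(J_k)}4\ge\sqrt{\beta_k},
\]
Lemma~\ref{lem:division} divides $G_k$ into finitely many components whose squared lengths add up to $\beta_k$. Let $F_k$ be the event that $\max\{U,V\}\in G_k$ and no component contains both $U$ and $V$. Then $\Prob(F_k)=P_k^2-P_{k-1}^2-\beta_k=c_k$. By Lemma~\ref{lem:transport}, choose a profile $\phi:G_k\to\overline{J_k}$ that maps the law of $\max\{U,V\}$ given $F_k$ to $\theta'|_{J_k}/c_k$.

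The function $\phi$ is nondecreasing on $\Omega$, and (iv) holds. Lemma~\ref{lem:local} applies with $n=n_k$ to each component of $G_k$, so (i) and (ii) define $D$. Pairs in $\Omega_0$ contribute $\theta|_{\{0\}}$ to the law of $D(U,V)$, pairs in a common component contribute $\tau$, and $F_k$ contributes $\theta'|_{J_k}$. These measures add up to $\theta$.
\end{proof}

\section{The two embeddings}\label{sec:embed}

We now look for a map $T$ from $\Omega$ into a Banach space such that $D(x,y)$ is the squared distance of $Tx$ and $Ty$. Any such map is constant on $\{\phi=0\}$. On each component it is a uniform limit of step functions, because $D\le b_{m+1}$ on every cell of $\cP_m$. Hence $T$ is Borel with separable range, and the image of Lebesgue measure under $T$ realises $\Theta$.

\subsection{The Hilbert norm}

Put $\eps_m=2^{-(5/4)^m}$, so that $\eps_{m-1}=\eps_m^{4/5}$.

\begin{proposition}\label{prop:ladder}
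Suppose that there is a sequence $t_m\downarrow0$ such that
\begin{equation}\label{eq:ladder}
\theta\bigl((t_{m+1}+\eps_m,\,t_m]\bigr)\ge\eps_m\qquad\text{for all large }m.
\end{equation}
Then $\Theta$ is Hilbertian.
\end{proposition}

\begin{proof}
Choose $m_0$ so that, for $m\ge m_0$, condition \eqref{eq:ladder} holds, $t_m\le1$, and
\begin{equation}\label{eq:m0}
m\,2^{m+1}\eps_m^{2/5}\le1 .
\end{equation}
By the pigeonhole principle there is an interval $I_m=[a_m,b_m]\subseteq[t_{m+1}+\eps_m,t_m]$ with $|I_m|\le\eps_m^3$ and $\theta(I_m)\ge\eps_m^4/2$. Note that $a_m-b_{m+1}\ge\eps_m$. Put $\omega_m=\eps_m^3$ and $\kappa_m=\eps_m=(\eps_m/\eps_{m-1})^5$. Then
\[
\frac{\omega_{m-1}}{\omega_m}=\eps_m^{-3/5},\qquad \prod_{m_0<j<m}\kappa_j=\eps_{m_0}^{-5}\,\eps_m^4 .
\]
Together with \eqref{eq:m0}, this gives \eqref{eq:scales}. Take $\phi$ and $D$ from Proposition~\ref{prop:global}, and put $K(x,y)=\max\{\phi(x),\phi(y)\}-D(x,y)$. It suffices to show that $K$ is positive semidefinite. Indeed, the kernel
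\[
\tfrac12\bigl(\phi(x)+\phi(y)-D(x,y)\bigr)=\tfrac12\min\{\phi(x),\phi(y)\}+\tfrac12K(x,y)
\]
is then of the form $\langle Tx,Ty\rangle$, and $\|Tx-Ty\|^2=D(x,y)$.

Since $K(x,y)=0$ unless $x$ and $y$ share a component, we may fix a component $B$ and use the notation of Lemma~\ref{lem:local}. Write $\Psi_m(x,y)=\max\{\psi_m(x),\psi_m(y)\}$. Telescoping, and $\Psi_m\to0$ in the case $x=y$, give
\[
K=\sum_{m\ge n}\sum_{A\in\cP_m}(\Psi_m-\Psi_{m+1})\,\one_{A\times A}\qquad\text{on }B\times B .
\]
For $A\in\cP_m$ put $\alpha_A=\sup_A\psi_m$ and $A_c=\{x\in A:\psi_m(x)\le c\}$. On $A\times A$ we have
\[
\Psi_m-\Psi_{m+1}=(\alpha_A-b_{m+1})+(b_{m+1}-\Psi_{m+1})-(\alpha_A-\Psi_m).
\]
The first term is a constant of size at least $\eps_m$, and the second is positive semidefinite. Let $\sigma$ be a finitely supported signed measure on $B$. Applying \eqref{eq:brownian} to the third term, we obtain
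\begin{equation}\label{eq:SR}
\iint K\,d\sigma\,d\sigma\ge\sum_{m\ge n}(\eps_mS_m-R_m),
\end{equation}
where
\[
S_m=\sum_{A\in\cP_m}\sigma(A)^2,\qquad R_m=\sum_{A\in\cP_m}\int_{-\infty}^{\alpha_A}\sigma(A_c)^2\,dc .
\]
The sequence $(S_m)$ is bounded.

To estimate $R_m$, fix $A\in\cP_m$ and a number $c<\alpha_A$ outside the finite set $\psi_m(\supp\sigma)$. For $j>m$ let $\mathcal M_j(c)$ consist of the cells of $\cP_j$ that are contained in $A_c$ while their parent is not. All these cells are disjoint. They cover $A_c\cap\supp\sigma$, because $A_c\ne A$ and the oscillation of $\psi_m$ on the cells of $\cP_j$ tends to zero. As $A_c$ is an initial segment of $A$, at most one cell of $\cP_{j-1}$ meets both $A_c$ and $A\setminus A_c$. Thus $\mathcal M_j(c)$ has at most $2/\eps_j$ members, and two applications of the Cauchy--Schwarz inequality give
\[
\sigma(A_c)^2\le\sum_{j>m}2^j\Bigl(\sum_{C\in\mathcal M_j(c)}\sigma(C)\Bigr)^2
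\le\sum_{j>m}\frac{2^{j+1}}{\eps_j}\sum_{C\in\mathcal M_j(c)}\sigma(C)^2 .
\]
A given cell belongs to $\mathcal M_j(c)$ only if $c$ lies between the infimum and the supremum of $\psi_m$ on its parent. By Lemma~\ref{lem:local}(ii), this confines $c$ to an interval of length at most $\omega_{j-1}=\eps_j^{12/5}$. Integrating over $c$ and summing over $A$ yields $R_m\le\sum_{j>m}2^{j+1}\eps_j^{7/5}S_j$. By \eqref{eq:m0},
\[
\sum_{m\ge n}R_m\le\sum_{j>n}j\,2^{j+1}\eps_j^{7/5}S_j\le\sum_{j>n}\eps_jS_j .
\]
Hence the right-hand side of \eqref{eq:SR} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $\tilde\zeta\le\theta$ be the image of $\zeta$ under $t\mapsto t^2$. It is atomless, has the origin in its support, and satisfies $Q_{\tilde\zeta}(r)\le Q_\zeta(\sqrt r)$. Since $(5/4)^4>2$, we have $\sqrt{\eps_m}\le\varrho(\lfloor m/4\rfloor-1)$. The numbers $q_m=Q_{\tilde\zeta}(\eps_m)+\eps_m$ are therefore summable. For large $m$ choose $t_m$ with $\tilde\zeta([0,t_m])=\sum_{j\ge m}q_j$. Then $t_m\downarrow0$ and
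\[
\theta\bigl((t_{m+1}+\eps_m,t_m]\bigr)\ge q_m-Q_{\tilde\zeta}(\eps_m)=\eps_m ,
\]
so Proposition~\ref{prop:ladder} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ac}]
If the absolutely continuous part has density $f$, then $\zeta=\min\{f(t),1\}\,dt$ has the same support and satisfies $Q_\zeta(r)\le r$. The support condition is necessary because a probability measure on a separable space charges balls of arbitrarily small radius.
\end{proof}

\subsection{Norms close to the Hilbert norm}

For Theorem~\ref{thm:renorm} we round $D$ up to an ultrametric, embed its square root in the standard way (compare \cite{TV}), and then enlarge the unit ball to restore the values of $D$.

\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
Put $\delta=\min\{1/16,1-L^{-2}\}$ and $m_0=1$. Choose $z_m\in\supp\theta$ with $0<z_{m+1}\le z_m/4$, and let $I_m$ have midpoint $z_m$ and length $\omega_m=\delta z_{m+1}$. Then $b_{m+1}\le b_m/2<a_m$ and $\omega_m\le\delta b_{m+1}$. Sufficiently small numbers $\kappa_m\le\theta(I_{m+1})$ complete a scale system. Apply Proposition~\ref{prop:global}.

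Let $\mathcal T$ be the family of all cells of all partitions $\cP_m$ of all components. Any two members are nested or disjoint. For $C\in\cP_m$ put $\psi_C=\psi_m|_C$. Put $H(C)=\sup_C\phi$ if $C$ is a component, and $H(C)=b_m$ otherwise. Define $\gamma_C>0$ by $\gamma_C^2=(H(C)-b_{m+1})/2$. Then, for $x\in C$,
\begin{equation}\label{eq:heights}
(1-\delta)H(C)\le\psi_C(x)\le H(C),\qquad \gamma_C^2\ge\frac{H(C)}4,\qquad
\sum_{C'\in\mathcal T:\ x\in C'\subseteq C}\gamma_{C'}^2=\frac{H(C)}2 .
\end{equation}
Identify $\ell^2$ with $L^2(\Rp)\oplus\ell^2(\mathcal T)$, and let $(e_C)$ be the standard basis of the second summand. Put $T=0$ on $\{\phi=0\}$ and, for $x$ in a component $B$,
\[
Tx=2^{-1/2}\one_{[0,H(B)]}\oplus\sum_{C\ni x}\gamma_Ce_C .
\]

Consider a pair $x<y$ with $\phi(y)>0$, and let $A$ be the largest member of $\mathcal T$ containing $y$ but not $x$. Monotonicity and \eqref{eq:heights} give $D(x,y)=\psi_A(y)$ and $\|Ty-Tx\|^2=H(A)$. Put
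\[
u=\frac{Ty-Tx}{\sqrt{D(x,y)}},\qquad w=\|u\|^2=\frac{H(A)}{\psi_A(y)}\in\Bigl[1,\frac1{1-\delta}\Bigr].
\]
Let $A',u',w'$ belong to a second such pair $x'<y'$, and let $\vartheta$ be the angle between $u$ and $u'$. We claim that
\begin{equation}\label{eq:angle}
|w-w'|\le\sin^2\vartheta .
\end{equation}

Say that a cell splits a pair if it contains exactly one of its points. If $C\in\mathcal T$ splits $x,y$ but not $x',y'$, then $e_C\perp u'$, and hence
\begin{equation}\label{eq:split}
\sin^2\vartheta\ge\frac{\gamma_C^2}{H(A)}\ge\frac{H(C)}{4H(A)} .
\end{equation}
As $|w-w'|\le1/4$, this proves \eqref{eq:angle} unless $A$ splits $x',y'$. By symmetry we may also assume that $A'$ splits $x,y$. If $A$ and $A'$ were disjoint, we would have $x',y\in A$ and $x,y'\in A'$. This is impossible for disjoint intervals, since $x<y$ and $x'<y'$. A strict inclusion contradicts the maximality of the smaller cell. So $A=A'$.

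If $y=y'$, then $w=w'$. Otherwise let $C\in\cP_m$ be the largest member of $\mathcal T$ containing $y$ but not $y'$. Then $C\subsetneq A$, so \eqref{eq:split} holds. The parent of $C$ contains $y$ and $y'$, which gives $|\psi_A(y)-\psi_A(y')|\le\omega_{m-1}\le\delta H(C)$. Thus $|w-w'|\le4\delta H(C)/H(A)$, and \eqref{eq:angle} follows.

Since $w'\ge1$, inequality \eqref{eq:angle} gives $w'\cos^2\vartheta\le w$, that is, $|\langle u,u'\rangle|\le\|u\|^2$. Let $\|\cdot\|_*$ be the norm whose unit ball is the closed convex hull of the Hilbert unit ball and all vectors $\pm u$. As $\|u\|\le L$, it satisfies the asserted bounds. The functional $\langle\cdot,u\rangle$ is at most $\|u\|^2$ on the new unit ball, so $\|u\|_*=1$. Hence $\|Tx-Ty\|_*^2=D(x,y)$ for all $x,y\in\Omega$.
\end{proof}

\section{Concentration on balls}\label{sec:balls}

A \emph{$t$-ball} is a set $\{x\in\ell^2:2\|x-c\|^2\le t\}$ with $c\in\ell^2$. For a finite Borel measure $\mu$ on $\ell^2$, let $M_\mu(t)$ be the supremum of the measures of all $t$-balls. This function is nondecreasing and vanishes for $t<0$. If $\mu\ne0$, it is positive for $t>0$ by separability. For a probability measure $\nu$ we write $D_\nu=\|X-Y\|^2$, where $X,Y\sim\nu$ are independent.

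\begin{lemma}\label{lem:cap}
Let $\nu$ be a probability measure on a $t$-ball, where $0\le t\le1$, and let $0<\gamma\le1$. Then
\begin{enumerate}
\item $\E D_\nu\le t$ and $M_\nu(\E D_\nu+\gamma)\ge\gamma/2$;
\item $\Prob(|D_\nu-t|\ge\gamma)\le4M_\nu(t-\gamma^2/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the ball be centred at $0$. We have $\E D_\nu=2\E\|X-\E X\|^2\le2\E\|X\|^2\le t$, and Markov's inequality gives the rest of (i).

For (ii), put $f(x)=t/2-\|x\|^2$, which is nonnegative on the ball. Then $t-D_\nu=f(X)+f(Y)+2\langle X,Y\rangle$. So $|D_\nu-t|\ge\gamma$ forces one of the four numbers $f(X)$, $f(Y)$, $\pm\langle X,Y\rangle$ to be at least $\gamma/4$. The set $\{f\ge\gamma/4\}$ is a $(t-\gamma/2)$-ball. If $x$ and $y$ lie in the original ball and $\langle x,y\rangle\ge\gamma/4$, then
\[
2\|x-\tfrac\gamma2y\|^2\le t-\tfrac{\gamma^2}2+\tfrac{\gamma^2}2\|y\|^2\le t-\tfrac{\gamma^2}4 .
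\]
After conditioning on $Y$ in the last two cases, we see that each of the four events has probability at most $M_\nu(t-\gamma^2/4)$.
\end{proof}

The next lemma says that if distances are almost constant within each of two sets, then they are almost constant between them.

\begin{lemma}\label{lem:flat}
Let $\nu_1,\nu_2$ be probability measures on $\ell^2$ with $\|x-y\|^2\le6$ for $x\in\supp\nu_1$ and $y\in\supp\nu_2$. Suppose that $D_{\nu_1}$ and $D_{\nu_2}$ have variance at most $\sigma^2$, where $0\le\sigma\le1$. Then $\Var\|X_1-X_2\|^2\le50\sigma$ for independent $X_1\sim\nu_1$ and $X_2\sim\nu_2$.
\end{lemma}

\begin{proof}
Translate so that $\E X_1=0$, and let $Y_1$ be an independent copy of $X_1$. The variables $\|X_1\|^2$, $\|Y_1\|^2$ and $\langle X_1,Y_1\rangle$ are uncorrelated, so
\[
2\Var\|X_1\|^2+4\E\langle X_1,Y_1\rangle^2\le\sigma^2 .
\]
The last expectation is the squared Hilbert--Schmidt norm of the covariance operator of $X_1$. The operator norm is therefore at most $\sigma/2$. For $z\in\supp\nu_2$ we have $\|z\|^2\le6$ by convexity, and hence
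\[
\Var\|X_1-z\|^2\le2\Var\|X_1\|^2+8\E\langle X_1,z\rangle^2\le\sigma^2+24\sigma\le25\sigma .
\]
The same bound holds with the indices exchanged. Now apply the Efron--Stein inequality $\Var F\le\E\Var(F\mid X_2)+\E\Var(F\mid X_1)$ to $F=\|X_1-X_2\|^2$.
\end{proof}

We now bound the loss of mass when $t$ crosses a gap in the set of squared distances.

\begin{lemma}\label{lem:gap}
There is an absolute constant $g_0\in(0,2^{-40}]$ with the following property. Let $Z\subseteq[0,1]$, and let $\mu$ be a finite Borel measure on $\ell^2$ with $\|x-y\|^2\in Z$ for all $x,y\in\supp\mu$. Let $(u,v)\subseteq[0,1]\setminus Z$ have length $g\le g_0$, and let $0<\xi\le g^3$. Then
\begin{equation}\label{eq:gap}
M_\mu(u+\xi)\ge\xi^3\chi\,M_\mu(v-\xi)
\end{equation}
with $\chi=2^{-g^{-6}}$. If, in addition,
\begin{equation}\label{eq:isolated}
Z\cap[u-g^{1/3},v+g^{1/3}]\subseteq[u-g^{40},v+g^{40}],
\end{equation}
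then \eqref{eq:gap} holds with $\chi=g^{81}$.
\end{lemma}

\begin{proof}
Write $M=M_\mu$. Throughout, $g$ is sufficiently small. To prove $M(t')\ge cM(t)$, it suffices to prove $M_\nu(t')\ge c$ whenever $\nu$ is the normalised restriction of $\mu$ to a $t$-ball of positive measure. We show that
\begin{equation}\label{eq:three}
\begin{gathered}
M(v-g^3)\ge\tfrac\xi4M(v-\xi),\qquad M(u+\xi)\ge\tfrac\xi8M(u+g^3),\\
M(u+g^3)\ge\chi M(v-g^3).
\end{gathered}
\end{equation}
These three inequalities imply \eqref{eq:gap}.

For the first, let $t=v-\xi$. Since $\E D_\nu\le v-\xi$, we have $\Prob(D_\nu\le u)=\Prob(D_\nu<v)\ge\xi$. Lemma~\ref{lem:cap}(ii) with $\gamma=g/2$ gives $M_\nu(t-g^2/16)\ge\xi/4$, which suffices.

For the second, let $t=u+g^3$. If $\Prob(D_\nu\ge v)\ge\xi/2$, the same argument gives $M_\nu(u)\ge M_\nu(t-g^2/16)\ge\xi/8$. Otherwise $\E D_\nu\le u+\xi/2$, and Lemma~\ref{lem:cap}(i) gives $M_\nu(u+\xi)\ge\xi/4$.

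For $t\in[u+g^3,v-g^3]$ we have $|D_\nu-t|\ge g^3$ almost surely, so $M(t-g^6/4)\ge M(t)/4$. Iterating at most $4g^{-5}$ times proves the third inequality with $\chi=2^{-g^{-6}}$.

It remains to prove the third inequality with $\chi=g^{81}$ under \eqref{eq:isolated}. Put $\eps=g^{40}$, and let $\nu$ belong to a $(v-g^3)$-ball, which we centre at $0$. For some $t\le v-g^3$, the shell $\{t-\eps\le2\|x\|^2\le t\}$ has $\nu$-measure at least $\eps/2$. Let $\nu'$ be the normalised restriction of $\nu$ to this shell. As $\eps^2/8\ge g^{81}$, it is enough to show that
\begin{equation}\label{eq:goal}
M_{\nu'}(u+g^3)\ge\eps/4 .
\end{equation}
This is clear if $t\le u$, so let $t\in(u,v)$. If $\Prob(|D_{\nu'}-t|\ge g^{1/3})\ge\eps$, then \eqref{eq:goal} follows from Lemma~\ref{lem:cap}(ii), since $t-g^{2/3}/4\le u$. By \eqref{eq:isolated}, we may thus assume that $D_{\nu'}\in[u-\eps,u]\cup[v,v+\eps]$ with probability at least $1-\eps$.

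Sample $n=\lfloor g^{-20}\rfloor$ independent points $x_1,\dots,x_n$ from $\nu'$. With probability at least $1/2$, all their mutual squared distances lie in these two intervals. On this event, join $i\ne j$ when $\|x_i-x_j\|^2\le u$. Let $\mathsf A$ be the adjacency matrix of this graph, $\mathsf I$ the identity matrix, and $\mathsf J$ the all-ones matrix. Then
\[
\bigl(2\langle x_i,x_j\rangle\bigr)_{i,j}=g\mathsf A+v\mathsf I-(v-t)\mathsf J+\mathsf R ,
\]
where the entries of $\mathsf R$ have absolute value at most $2\eps$. The operator norm of $\mathsf R$ is at most $2n\eps\le1$. Since Gram matrices are positive semidefinite, so is $g\mathsf A+2\mathsf I-g^3\mathsf J$. It follows that the average degree $d$ satisfies $d\ge g^2n-2/g\ge g^{-17}$, and that the least eigenvalue of $\mathsf A$ is at least $-2/g\ge-d^{1/16}$. By Theorem~\ref{thm:clique}, the graph has a clique of size $2s$, where $s=\lceil g^{-4}\rceil$.

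By the union bound, $2s$ independent points from $\nu'$ have all mutual squared distances in $[u-\eps,u]$ with probability at least $\frac12\binom n{2s}^{-1}\ge n^{-2s}$. Conditioning on the first $s$ of them, we find $y_1,\dots,y_s$ with mutual squared distances in $[u-\eps,u]$ such that
\[
W=\{x:\|x-y_i\|^2\le u\text{ for }1\le i\le s\}
\]
satisfies $\nu'(W)\ge n^{-2}\ge\eps$. If $c$ is the mean of $y_1,\dots,y_s$ and $x\in W$, then
\[
2\|x-c\|^2=\frac2s\sum_i\|x-y_i\|^2-\frac1{s^2}\sum_{i,j}\|y_i-y_j\|^2
\le2u-\Bigl(1-\frac1s\Bigr)(u-\eps)\le u+g^3 .
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{The divergent case}\label{sec:counter}

In this section, $h$ is a modulus with $\sum_nh(\varrho(n))=\infty$.

\subsection{A Cantor measure}

At stage $i$ of the construction, each piece of the Cantor set is replaced by $n_i$ equally spaced pieces. The gaps of a stage with $n_i=2$ will satisfy \eqref{eq:isolated}. Stages with $n_i>2$ are needed only for irregular moduli, and we use them only where the first assertion of Lemma~\ref{lem:gap} is strong enough.

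\begin{lemma}\label{lem:parameters}
Put $r_0=g_0$. There are integers $n_i\ge2$ and numbers $r_i>0$, $i\ge1$, such that the following hold with $\ell_i=r_{i-1}/n_i$ and $N_i=n_1\cdots n_i$.
\begin{enumerate}
\item $r_i\le\ell_i^{41}$ and $1/N_i\le h(r_i)$ for all $i\ge1$.
\item There are indices $i(1)<i(2)<\cdots$ and numbers $B_q>0$ with $B_{q+1}\ge400B_q$ and $\sum_qB_q/N_{i(q)}=\infty$ such that, for $i=i(q)$,
\[
r_i=\varrho(B_q),\qquad \ell_i\ge\varrho(B_q/4),\qquad
\ell_j\ge2^{-10\sqrt{B_q}}\ \text{ if }j\le i\text{ and }n_j>2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ run through the powers of $400$, and let $W(\Lambda)$ be the least power of $2$ that is at least $\max\{\Lambda,1/h(\varrho(\Lambda))\}$. By Cauchy condensation, $\sum_\Lambda\Lambda h(\varrho(\Lambda))=\infty$, and hence $\sum_\Lambda\Lambda/W(\Lambda)=\infty$. Delete all $\Lambda$ with $W(\Lambda)>\Lambda^3$. Among the remaining $\Lambda$ with a common value of $W$, keep only the largest. Neither operation affects divergence. We obtain $\Lambda_1<\Lambda_2<\cdots$ with strictly increasing values $W_q=W(\Lambda_q)$, and we may take $\Lambda_1$ as large as we like. Put $B_q=\Lambda_q/100$, so that $\Lambda_q\le B_{q+1}/4$.

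We arrange that $N_{i(q)}=W_q$ and $r_{i(q)}=\varrho(B_q)$. Start with $i(1)=1$ and $n_1=W_1$. Then $\log_2(1/\ell_1)\le10\sqrt{B_1}$ for large $\Lambda_1$. To pass from $q$ to $q+1$ we distinguish two cases.

If $\Lambda_q\ge36\log_2\Lambda_{q+1}$, use $\log_2(W_{q+1}/W_q)\le3\log_2\Lambda_{q+1}$ stages with $n_i=2$. Put $r_i=r_{i-1}^{64}\le\ell_i^{41}$ at all of them but the last. Since $\varrho(x)^{64}=\varrho(x+6)$, each of these stages, including the last, satisfies
\[
\ell_i\ge r_{i-1}^{64}\ge\varrho(B_q+18\log_2\Lambda_{q+1})\ge\varrho(\Lambda_q)\ge\varrho(B_{q+1}/4).
\]
If $\Lambda_q<36\log_2\Lambda_{q+1}$, use a single stage with $n_i=W_{q+1}/W_q$. Then
\[
\log_2(1/\ell_i)=2^{B_q}+\log_2n_i\le\Lambda_{q+1}^{0.36}+3\log_2\Lambda_{q+1}\le\Lambda_{q+1}^{1/2}=10\sqrt{B_{q+1}} .
\]
As $\Lambda_1$ is large, (ii) follows, and so does $r_{i(q)}\le\ell_{i(q)}^{41}$. Finally, for $i(q)\le i<i(q+1)$ we have $r_i\ge\varrho(\Lambda_q)$, and hence $h(r_i)\ge1/W_q\ge1/N_i$.
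\end{proof}

Let $\zeta$ be the law of $\sum_{i\ge1}U_i\ell_i$, where the $U_i$ are independent and uniform on $\{0,\dots,n_i-1\}$. Put $Z=\supp\zeta\subseteq[0,r_0]$. Fixing $U_1,\dots,U_i$ divides $Z$ into $N_i$ \emph{clusters of order $i$}. Each has mass $1/N_i$ and diameter $\sum_{j>i}(r_{j-1}-\ell_j)\le r_i$.

A \emph{gap of order $i$} lies between adjacent clusters of order $i$ within one cluster of order $i-1$. Its length $g_i$ belongs to $[\ell_i/2,\ell_i]$. By Lemma~\ref{lem:parameters}(i), we have $r_i\le g_i^{40}$, and $g_j>\ell_i^{1/3}\ge g_i^{1/3}$ for $1\le j<i$. Therefore the gaps of order $i$ satisfy \eqref{eq:isolated} whenever $n_i=2$. Define
\[
\theta_h=\tfrac12\zeta+\tfrac12\operatorname{Unif}[5,6].
\]

\begin{lemma}\label{lem:modulus}
The law $\theta_h$ belongs to $\mathcal C_h$.
\end{lemma}

\begin{proof}
Clearly $0\in\supp\theta_h$. Let $r_i\le r<r_{i-1}$ with $i\ge2$. The left endpoints of the clusters of order $i$ are at least $\ell_i$ apart, so an interval of length $r$ meets at most $r/\ell_i+2$ of these clusters. By concavity of $h$,
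\[
Q_\zeta(r)\le\frac r{r_{i-1}N_{i-1}}+\frac2{N_i}\le\frac r{r_{i-1}}h(r_{i-1})+2h(r_i)\le3h(r).
\]
The range $r\ge r_1$ and the uniform part are covered by the bound $h(r)\ge h(1)\min\{r,1\}$.
\end{proof}

\subsection{Exhausting the Cantor set}

\begin{proposition}\label{prop:counter}
There is no Borel probability measure $\mu$ on $\ell^2$ with $D_\mu\sim\theta_h$.
\end{proposition}

\begin{proof}
Suppose that $\mu$ exists. All squared distances in $\supp\mu$ then lie in $Z\cup[5,6]$. By the triangle inequality, $\|x-y\|\le1$ is an equivalence relation on $\supp\mu$. Its classes are relatively open and closed, so they have positive measure, and there are at least two of them. Let $\mu_1,\mu_2$ be the restrictions of $\mu$ to two classes, and put $M_a=M_{\mu_a}$ for $a=1,2$. Squared distances lie in $Z$ within a class and in $[5,6]$ between classes. For small $\delta>0$ define
\[
\Phi_a(\delta)=\inf\{\zeta([0,t]):M_a(t)\ge\delta\},\qquad\Phi=\Phi_1+\Phi_2 .
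\]
The function $\Phi$ is nondecreasing with values in $[0,2]$. We show that, for all large $q$,
\begin{equation}\label{eq:drop}
\Phi(\varrho(B_q/2))-\Phi(\varrho(B_q))\ge\frac{B_q}{20N_{i(q)}} .
\end{equation}
Since the intervals $[B_q/2,B_q]$ are disjoint, this contradicts the divergence in Lemma~\ref{lem:parameters}(ii).

Fix a large $q$, and write $i=i(q)$, $B=B_q$, $N=N_i$, $\ell=\ell_i$ and $\xi=\ell^4$. List the clusters of order $i$ from left to right as $Z_1,\dots,Z_N$, and put $v_k=\min Z_k$ and $u_k=\max Z_k$. Each $(u_k,v_{k+1})$ is a gap of some order $j\le i$, and $\xi\le g_j^3$. Apply the second assertion of Lemma~\ref{lem:gap} if $n_j=2$, and the first otherwise. By Lemma~\ref{lem:parameters}(ii), in either case
\[
\log_2\frac1{\xi^3\chi}\le174\cdot2^{B/4}+64\cdot2^{60\sqrt B}\le2^{B/2}.
\]
Consequently,
\begin{equation}\label{eq:cross}
M_a(u_k+\xi)\ge\varrho(B/2)\,M_a(v_{k+1}-\xi),\qquad1\le k<N .
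\end{equation}

For $0<\delta\le\varrho(B/2)$, let $k_a(\delta)$ be the least $k$ with $M_a(v_k-\xi)\ge\delta$. It exists for large $q$, since $v_N-\xi\ge\ell_1/2$ and $M_a(\ell_1/2)>0$. It is nondecreasing in $\delta$, and it is at least $2$ because $v_1=0$. As $\zeta([0,v_k-\xi])=(k-1)/N$, we have
\begin{equation}\label{eq:compare}
k_a(\delta)-2\le N\Phi_a(\delta)\le k_a(\delta)-1 .
\end{equation}

\emph{Claim.} If $\delta\le\varrho(B/2)$ and $\delta^{32}\ge\varrho(B)$, then $k_a(\delta^{32})<k_a(\delta)$ for at least one $a\in\{1,2\}$.

Suppose not. Fix $a$ and put $k=k_a(\delta)-1$. Then $M_a(v_k-\xi)<\delta^{32}$, whereas $M_a(u_k+\xi)\ge\delta^2$ by \eqref{eq:cross}. Put $t=u_k+\xi$, and let $\nu_a$ be the normalised restriction of $\mu_a$ to a $t$-ball of $\mu_a$-measure at least $\delta^3$. Every point of $Z\setminus Z_k$ has distance at least $\ell/4$ from $t$. Moreover, $t-(\ell/8)^2\le v_k-\xi$, since $u_k-v_k\le r_i\le\ell^{41}$. Lemma~\ref{lem:cap}(ii) with $\gamma=\ell/4$ gives
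\[
\Prob(D_{\nu_a}\notin Z_k)\le4M_{\nu_a}(v_k-\xi)\le4\delta^{29}.
\]
As $r_i=\varrho(B)\le\delta^{32}$, it follows that $\Var D_{\nu_a}\le r_i^2+4\delta^{29}\le\delta^{28}$. This holds for both values of $a$. By Lemma~\ref{lem:flat}, independent points $X_a\sim\nu_a$ satisfy $\Var\|X_1-X_2\|^2\le50\delta^{14}$.

On the other hand, $\nu_1\otimes\nu_2\le\delta^{-6}\mu\otimes\mu$. The law of $\|X_1-X_2\|^2$ is therefore at most $\delta^{-6}\theta_h|_{[5,6]}$, and it has a density bounded by $\delta^{-6}$. Such a law has variance at least $\delta^{12}/12$, the variance of a uniform law on an interval of length $\delta^6$. Since $\delta$ is small, this is a contradiction, and the claim is proved.

We have $\varrho(x)^{32}=\varrho(x+5)$. By the claim, $k_1+k_2$ drops by at least $\lfloor B/10\rfloor$ as $\delta$ decreases from $\varrho(B/2)$ to $\varrho(B)$. By \eqref{eq:compare}, the left-hand side of \eqref{eq:drop} is at least $(\lfloor B/10\rfloor-2)/N\ge B/(20N)$.
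\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:hilbert} with $\zeta=\Theta$ shows that (a) implies (b). Statement (b) implies (c) because $\ell^2$ has negative type. If (a) fails, consider $\theta_h$, which lies in $\mathcal C_h$ by Lemma~\ref{lem:modulus}. Suppose that it has a realisation $(S,d,\mu)$ of negative type. The separable space $(S,\sqrt d)$ embeds isometrically into $\ell^2$, and the image of $\mu$ has squared distance law $\theta_h$. This contradicts Proposition~\ref{prop:counter}, so (c) fails.
\end{proof}

\section{Geometry of the realising spaces}\label{sec:geometry}

The constructions preserve compactness, and the results carry over to other classical spaces.

\begin{corollary}\label{cor:geometry}
\leavevmode
\begin{enumerate}
\item If $\Theta$ has bounded support, the measures in Theorems~\ref{thm:hilbert} and~\ref{thm:renorm} can be chosen with compact support.
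\item The laws in Theorem~\ref{thm:hilbert} have realisations on $L^p[0,1]$ for every $1\le p<\infty$. For $1\le p\le2$, all laws in $\mathcal C_h$ have realisations on $L^p[0,1]$ if and only if $\sum_nh(2^{-2^n})<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both embeddings, the image of a component $B$ is totally bounded, and $\|Tx\|^2\le\sup_B\phi$ for $x\in B$. By Proposition~\ref{prop:global}(iv), the set $T(\Omega)$ is totally bounded, which proves (i). For (ii), a sequence of independent standard Gaussian variables spans an isometric copy of $\ell^2$ in $L^p[0,1]$, and this space has negative type for $p\le2$.
\end{proof}

Theorem~\ref{thm:main} settles the Hilbert space problem for every class $\mathcal C_h$, but it is not a criterion for an individual law. For example, if $\Theta((r/2,r])\ge r^A$ for some $A$ and all small $r$, then \eqref{eq:ladder} holds with $t_m=16^{-m}$. Such a law is Hilbertian, however singular it may be. We leave two questions open.

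\begin{enumerate}
\item Is there a criterion for a single singular law to be Hilbertian? A first step would be to find the largest growth rate that can replace $5/4$ in Proposition~\ref{prop:ladder}. We have not optimised this constant.
\item For $2<p<\infty$, does every atomless law with the origin in its support have a realisation on $L^p[0,1]$? These spaces do not have negative type, so Proposition~\ref{prop:counter} does not apply to them.
\end{enumerate}

\end{document}
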